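# OPTICAL ABSORPTION IN GIANT FULLERENES: DISAPPEARANCE OF SYMMETRY EFFECTS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the optical absorption of fullerenes in the tight binding model with the unscreened Ohno potential and Gaussian bond disorder, at any interaction strength and temperature and without the Hartree-Fock or single CI approximation. We prove that the spectrum of every cage is an average of local quantities, up to an error uniform in the cage size. For almost every arbitrarily small short range correction to the hamiltonian, the absorption per atom of giant fullerenes converges to that of graphene, whatever their point group. Without the correction, two families of isomers can differ in the limit only by the amount by which the graphene spectrum jumps under an infinitesimal perturbation.

## 1. Introduction

Harigaya and Abe [1] calculated the absorption of C₇₀ and C₇₆ with a long range Coulomb interaction and bond disorder, using the Hartree-Fock approximation and single CI. They attributed the change of the spectral shape to the reduction of symmetry. Later work treated further isomers [2,3] and proposed absorption as a means of identifying isomers of still higher fullerenes [2]. Graphene and its flakes have also been studied numerically [4,5].

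Rigorous results on optical response are available for independent electrons with disorder [6], for short range interactions with disorder [7], and for graphene with a weak short range interaction [8]. These works do not cover the Ohno potential, whose $1/r$ tail is not summable, and they do not compare different cages.

The purpose of this paper is to compare isomers in the exact many-electron model of [1] as the cages grow. All interaction strengths are allowed, including the values $U=4t$, $V=2t$, $t_s=0.09t$ used there. We find that symmetry effects disappear from the spectrum per atom at any fixed resolution, except possibly at points of the model where the bulk spectrum is itself discontinuous.

Several tools are borrowed. We adapt the Lieb-Robinson argument [9,10] to charge conserving operators. We use the Graf-Schenker inequality [11,12], and Griffiths's idea of cancelling long range forces between cells by a symmetry [13]. The use of generic perturbations to exclude phase coexistence is classical [14].

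The model is defined in §2. In §3 we prove the locality of the spectrum of a finite cage. In §4 we treat giant fullerenes and prove the main result, Theorem 2. A summary follows.

## 2. Model and formalism

We set $\hbar=1$ and take the bond length of graphene as the unit of length. A *cage* is a connected graph of $N$ atoms $x$ with positions $\mathbf r_x\in\mathbb R^3$. We write $|x-y|$ for the distance in space. For a fixed constant $K\ge1$ we assume:

**(G)** Each atom has at most three bonds, of length at most $K$. Distinct atoms are at least $1/K$ apart. A ball of radius $r\ge1$ contains at most $Kr^2$ atoms.

With $q_x=\sum_\sigma c^\dagger_{x\sigma}c_{x\sigma}-1$, the hamiltonian is

$$H^0=\sum_{\langle x,y\rangle,\sigma}(-t+\delta t_{xy})(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+u\sum_xq_x^2+\mathcal V,\tag{2.1}$$

$$\mathcal V=\frac12\sum_{x,y}W(|x-y|)\,q_xq_y,\qquad W(r)=\frac{V}{\sqrt{r^2+(V/U)^2}}.\tag{2.2}$$

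Here $U,V>0$ and $u$ is real. The $\delta t_{xy}$ are independent centred Gaussians of width $t_s\ge0$, and $\mathbf E$ denotes their average. For $u=0$ this is the model of [1], up to a constant, with each pair counted once. Counting each pair twice only changes $U$, $V$ and $u$.

### Short range corrections

Let $\mathbb G$ be the graphene sheet or an infinite nanotube of the kind that occurs in fullerenes, in its standard geometry, with a marked atom $o$. We use that $\mathbb G$ is connected and bipartite, and that its graph automorphisms are transitive and are induced by isometries of space. Let $P(n)$ be its graph ball of radius $n$ about $o$.

Call an operator on $P(n)$ *symmetric* if it is real and Hermitian, conserves charge and spin, and is invariant under the particle-hole transformation $c_{x\sigma}\to\pm c^\dagger_{x\sigma}$, with opposite signs on the two sublattices.

Fix a list $O_1,O_2,\dots$, where $O_k$ is a symmetric operator of norm at most 1 on $P(n_k)$, which may depend on the $\delta t$ there. We require that for each $n$ the $O_k$ with $n_k=n$ span a dense subspace of all such operators in the norm $\mathbf E\|\cdot\|$. Such a list exists by separability.

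A *chart* of order $n$ at $x$ is an isomorphism of $P(n)$ onto an induced subgraph of the cage, sending $o$ to $x$. Let $O_{k,x}$ be the mean of the copies of $O_k$ over all charts of order $n_k$ at $x$, and zero if there is none. We consider

$$H=H^0+\sum_k\lambda_k\Phi_k,\qquad \Phi_k=\sum_xO_{k,x},\qquad \lambda\in\mathcal B=\prod_k[-\epsilon_k,\epsilon_k].\tag{2.3}$$

The $\epsilon_k$ are any numbers with $0<\epsilon_k\le e^{-(n_k+k)^3}$, so the correction can be as small as we wish. It respects the point group of every cage. "Almost every $\lambda$" refers to independent uniform coordinates.

### The spectrum

The molecule has $N$ electrons and temperature $T\ge0$. We write $\langle\cdot\rangle$ for the expectation in its Gibbs state, which at $T=0$ is the normalized projection on the ground states. The state has weights $\rho_m$ on the exact eigenstates $|m\rangle$, of energies $E_m$. With $\mathbf X=\sum_x\mathbf r_xq_x$, the orientation averaged absorption per atom is the positive even measure

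$$S=\frac1{3N}\sum_{m,n}(\rho_m-\rho_n)(E_n-E_m)\,|\langle n|\mathbf X|m\rangle|^2\,\delta_{E_n-E_m}.\tag{2.4}$$

We write $S(\chi)=\int\chi\,dS$ and $\hat S(s)=\int e^{i\omega s}S(d\omega)$. Taking $\chi$ to be a line shape gives the spectrum at that resolution.

### Moves

We write $H-\mathcal V$ as a sum of terms anchored at atoms $x$.

- One term contains $uq_x^2$ and half of each bond term at $x$. It has size $\ell=1$, and its support consists of $x$ and its neighbours.
- The others are $\lambda_kO_{k,x}$. They have size $\ell=n_k+k$, and their support is the graph ball of radius $n_k$ about $x$.

Split each term into its Fourier components under the rotations $e^{i\sum\theta_yq_y}$. We call the components *moves*. Thus

$$H=\mathcal V+\sum_ah_am_a,\qquad \|m_a\|\le1,\qquad [q_y,m_a]=\delta_a(y)\,m_a,\qquad\sum_y\delta_a(y)=0.\tag{2.5}$$

A move inherits the anchor $x_a$, the size $\ell_a$ and the support of its term. Its adjoint is a move of the same term.

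A term has at most $e^{C\ell^2}$ moves. Hence $|h_a|\le p_a\xi_a$, where $\xi_a=1+\sum_{y\sim x_a}|\delta t_{x_ay}|$ and the $p_a>0$ are deterministic and satisfy

$$\sum_{a:\,x_a=x}p_a\ell_a^{\,j}\le C_j\quad\text{for every }j.\tag{2.6}$$

Constants $C$ may depend on $K$, on the model parameters and on their subscripts. They never depend on the cage or on $\lambda$.

Put $\mathbf d_a=\sum_y\delta_a(y)\mathbf r_y$, so that $|\mathbf d_a|\le C\ell_a^3$, and let $\tau_s(A)=e^{iHs}Ae^{-iHs}$. The current is $\mathbf J=i[H,\mathbf X]=-i\sum_ah_a\mathbf d_am_a$. By (2.4), $3N\hat S(0)=\langle[\mathbf X,[H,\mathbf X]]\rangle$ and $3N\hat S'(s)=i\langle[\mathbf J,\tau_s\mathbf J]\rangle$, with scalar products understood. Therefore

$$\hat S(0)=-\frac1{3N}\sum_ah_a|\mathbf d_a|^2\langle m_a\rangle,\qquad \hat S'(s)=\frac i{3N}\sum_{a,b}h_ah_b\,\mathbf d_a\!\cdot\!\mathbf d_b\,\langle[\tau_sm_a,m_b]\rangle.\tag{2.7}$$

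## 3. Optical absorption in a finite cage

The Ohno potential is a mixture of Gaussians:

$$W(r)=\frac{2V}{\sqrt\pi}\int_0^\infty e^{-(r^2+V^2/U^2)/z^2}\,\frac{dz}{z^2}.\tag{3.1}$$

For $R\ge2K+2$, let $W_<$ and $W_>$ be the parts $z<R$ and $z>R$, and let $\mathcal V_<$ and $\mathcal V_>$ be the corresponding interactions. Both kernels are positive definite, and $W_<(r)\le Ue^{-r^2/R^2}$.

Let $\mathcal A_x(R)$ be the set of moves with $|x_a-x|\le R$ and $\ell_a\le R$. Let $\tau^x$ be the dynamics generated by these moves together with the interaction $W_<$ among the atoms within distance $R^2$ of $x$. With $R_0=R^{1/6}$, define the local operator

$$Y_x(s)=\frac13\sum_{\substack{a\in\mathcal A_x(R_0)\\ x_a=x}}h_a\Big\{-|\mathbf d_a|^2m_a+i\sum_{b\in\mathcal A_x(R_0)}h_b\,\mathbf d_a\!\cdot\!\mathbf d_b\int_0^s[\tau^x_vm_a,m_b]\,dv\Big\}.\tag{3.2}$$

**Theorem 1.** *For every cage, every $\lambda\in\mathcal B$ (including $\lambda=0$) and every $s\ge0$,*

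$$\mathbf E\,\Big|\hat S(s)-\frac1N\sum_x\langle Y_x(s)\rangle\Big|\le C_sR^{-1/6}.\tag{3.3}$$

*Moreover $\mathbf E\hat S(0)\le C$ and $\mathbf E\,S(\{|\omega|>\Omega\})\le C/\Omega$ for $\Omega\ge1$.*

The proof rests on the neutrality of moves, which makes them interact like dipoles. Put $w_a=\ell_a^6$ and $F_{ab}=(1+|x_a-x_b|)^{-3}$. By (3.1), the Hessians of $W$ and $W_<$ are bounded by $C(1+r)^{-3}$, and that of $W_>$ by $C(R+r)^{-3}$.

Each $\delta_a$ sums to zero, has $\ell^1$ norm at most $C\ell_a^2$, and is supported within $K\ell_a$ of $x_a$. Taking one difference in each variable therefore gives, for $W'=W$ or $W_<$,

$$|\delta_a\cdot W'\delta_b|\le Cw_aw_bF_{ab},\qquad |\delta_a\cdot W_>\delta_b|\le\frac{Cw_aw_b}{(R+|x_a-x_b|)^3}.\tag{3.4}$$

If the supports of $a$ and $b$ overlap, then $1\le Cw_aw_bF_{ab}$. By (G) and (2.6),

$$\sum_cp_cw_c^2\,(R+|x-x_c|)^{-3}\le \frac CR,\qquad \sum_cF_{ac}\,p_cw_c^2\,F_{cb}\le CF_{ab}.\tag{3.5}$$

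The first bound holds for any $R\ge1$. The second follows from it, because one of $|x_a-x_c|$ and $|x_c-x_b|$ is at least $|x_a-x_b|/2$.

**Lemma 1.** *Let $H'$ consist of the interaction $W'=W$ or $W_<$ and any set $\mathcal A'$ of moves closed under adjoints, and let $\tau'$ be its dynamics. There are random variables $G_{ab}$, depending on $s$ but not on the choice of $H'$, such that for all moves $a,b$, all $|v|\le s$ and all finite $p\ge1$,*

$$\|[\tau'_vm_a,m_b]\|\le w_aw_bG_{ab},\qquad (\mathbf E\,G_{ab}^p)^{1/p}\le C_{p,s}F_{ab}.\tag{3.6}$$

*Proof.* Fix $b$ and put $\gamma_a(v)=\|[\tau'_vm_a,m_b]\|$. We take $v\ge0$; negative times are treated in the same way. For a real function $\psi$ on the atoms, (2.5) gives

$$\tau'_v(\psi\cdot q)=\psi\cdot q-i\int_0^v\sum_{c\in\mathcal A'}h_c\,(\psi\cdot\delta_c)\,\tau'_{v'}m_c\,dv'.\tag{3.7}$$

Consequently

$$\|[\tau'_v(\psi\cdot q),m_b]\|\le|\psi\cdot\delta_b|+\int_0^v\sum_c|h_c|\,|\psi\cdot\delta_c|\,\gamma_c(v')\,dv'.\tag{3.8}$$

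Let $M_a$ be the sum of the $h_cm_c$ with $c\in\mathcal A'$ whose support overlaps that of $a$. Since $m_aq_y=(q_y-\delta_a(y))m_a$, we have

$$[H',m_a]=\Theta_am_a-m_aM_a,\qquad\Theta_a=\delta_a\cdot W'q-\tfrac12\delta_a\cdot W'\delta_a+M_a .$$

Both $\Theta_a$ and $M_a$ are Hermitian. The commutator $A(v)=[\tau'_vm_a,m_b]$ obeys

$$\dot A=i(\tau'_v\Theta_a)A-iA(\tau'_vM_a)+i[\tau'_v\Theta_a,m_b]\,\tau'_vm_a-i(\tau'_vm_a)[\tau'_vM_a,m_b].$$

The first two terms generate multiplication by unitaries and preserve the norm. Thus the size of the Coulomb field itself does not enter:

$$\gamma_a(v)\le\gamma_a(0)+\int_0^v\Big(\|[\tau'_{v'}(\delta_a\cdot W'q),m_b]\|+2\|[\tau'_{v'}M_a,m_b]\|\Big)dv'.$$

Insert (3.8) with $\psi=W'\delta_a$ and use (3.4). For $\Gamma_a=\gamma_a/(w_aw_b)$ and $v\le s$ this gives

$$\Gamma_a(v)\le C_sF_{ab}+C_s\int_0^v\sum_cF_{ac}\,p_cw_c^2\,\xi_c\,\Gamma_c(v')\,dv'.$$

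We iterate this inequality. The remainder tends to zero because $\gamma_c\le2$ and the cage is finite. Let $G_{ab}$ be the resulting series at $v=s$.

By Hölder's inequality, a product of $n$ factors $\xi_c$ has $L^p$ norm at most $(C\sqrt{pn})^n$. By (3.5), the $n$th term of the series then has $L^p$ norm at most $C_s^{n+1}(pn)^{n/2}F_{ab}/n!$. These bounds are summable. ∎

The field of distant charges need not be small in norm. It is small in the equilibrium state.

**Lemma 2.** *Let $Z_c=\delta_c\cdot W_>q$. Then $\sum_cp_c\,\mathbf E\langle Z_c^2\rangle\le CN/R$.*

*Proof.* Let $B$ be the matrix with rows $\sqrt{p_c}\,\delta_c$. The $q_x$ commute and $W_>$ is positive definite, so

$$\sum_cp_cZ_c^2=|BW_>q|^2\le\|BW_>B^{\rm T}\|\;q\cdot W_>q\le2\|BW_>B^{\rm T}\|\,\mathcal V .$$

Schur's test with the vector $\sqrt{p_c}\,w_c$, together with (3.4) and (3.5), gives $\|BW_>B^{\rm T}\|\le C/R$.

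The Gibbs state minimizes the free energy. Comparison with a state in which all $q_x=0$ gives $\langle\mathcal V\rangle\le2\sum_a|h_a|+TN\log4$. Hence $\mathbf E\langle\mathcal V\rangle\le CN$. ∎

*Proof of Theorem 1.* By (2.7) and Lemma 1, $\mathbf E\hat S(0)\le C$ and $\mathbf E|\hat S'(v)|\le C_s$ for $|v|\le s$. The tail bound follows from the standard inequality

$$S(\{|\omega|>\Omega\})\le\Omega\int_0^{2/\Omega}(\hat S(0)-\hat S(v))\,dv .$$

By Lemma 1 and (2.6), restricting the sums in (2.7) to those in (3.2) costs at most $C_s/R_0$ in the mean. It remains to replace $\tau$ by $\tau^x$.

Fix a retained move $a$ with anchor $x$. Let $H'$ consist of $\mathcal V_<$ on the whole cage and the moves in $\mathcal A_x(R)$. These moves are supported in the ball $\Lambda$ of radius $(K+1)R$ about $x$.

Pair terms with both atoms outside $\Lambda$ do not affect $\tau'_vm_a$. Pair terms between $\Lambda$ and atoms beyond distance $R^2$ have total norm at most $C/R$, by the Gaussian decay of $W_<$. Hence $\|\tau'_vm_a-\tau^x_vm_a\|\le C_s/R$.

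Next we use Duhamel's formula. With $A_v=\tau'_vm_a$ and $0\le s'\le s$,

$$\tau_{s'}m_a-\tau'_{s'}m_a=i\int_0^{s'}\tau_{s'-v}\big([H-H',A_v]\big)\,dv .\tag{3.9}$$

By Lemma 1, the moves in $H-H'$ contribute an operator whose norm is at most $C_{p,s}w_a/R$ in $L^p$. Only $[\mathcal V_>,A_v]$ is left.

Apply (3.7) to $[\psi\cdot q,A_v]=\tau'_v[\tau'_{-v}(\psi\cdot q),m_a]$. This gives

$$[\psi\cdot q,A_v]=\sum_c(\psi\cdot\delta_c)D_c,\qquad\|D_c\|\le\mathbf 1_{c=a}+s\,p_c\xi_cw_aw_cG_{ca},\tag{3.10}$$

where the operators $D_c$ do not depend on $\psi$. By the Leibniz rule,

$$[\mathcal V_>,A_v]=\tfrac12\sum_c(Z_cD_c+D_cZ_c).$$

Write a tilde for the action of $\tau_{s'-v}$. The expectation $\langle[\tilde Z_c\tilde D_c+\tilde D_c\tilde Z_c,m_b]\rangle$ consists of four products. In two of them $\tilde Z_c$ stands at an end. In the other two it reaches an end after being commuted with $m_b$. The Schwarz inequality and the stationarity of the state then give

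$$\big|\langle[\tau_{s'-v}[\mathcal V_>,A_v],m_b]\rangle\big|\le\sum_c\|D_c\|\Big(2\langle Z_c^2\rangle^{1/2}+\|[\tilde Z_c,m_b]\|\Big).\tag{3.11}$$

For the last commutator, use (3.8) for $H$ with $\psi=W_>\delta_c$. By (3.4), $|\psi\cdot\delta_e|\le Cw_cw_eR^{-3}$ for every move $e$. Lemma 1 therefore bounds the commutator by $C_{p,s}w_cw_bR^{-3}$ in $L^p$.

Now multiply by $|h_ah_b||\mathbf d_a||\mathbf d_b|/N$, sum over $a$ and $b$, and use Hölder's inequality in the disorder. The sum over the retained $b$ gives a factor $CR_0^2$. By (3.10) and Lemma 2, the terms containing $\langle Z_c^2\rangle$ contribute at most

$$\frac{C_sR_0^2}N\sum_cp_cw_c(\mathbf E\langle Z_c^2\rangle)^{1/2}\le C_sR_0^2R^{-1/2}.$$

The total error is at most $C_s\{R_0^{-1}+R_0^2(R^{-1/2}+R^{-1}+R^{-3})\}\le C_sR^{-1/6}$. ∎

## 4. Optical absorption in giant fullerenes

Call an atom $x$ *$(D,\varepsilon)$-regular* if there is an injection of the atoms of $\mathbb G$ within distance $D$ of $o$ into the cage with the following properties.

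- It sends $o$ to $x$ and preserves bonds and non-bonds.
- It agrees with an isometry of space up to displacements of at most $\varepsilon$.
- Its image contains all atoms within distance $D-1$ of $x$.

A sequence of cages with a common $K$ and $N\to\infty$ is *locally $\mathbb G$* if, for all $D$ and $\varepsilon>0$, the fraction of $(D,\varepsilon)$-regular atoms tends to 1.

Examples with different point groups are easily made. Realize the dual triangulation of a parent fullerene as the surface of a convex polyhedron, and suppose that the polyhedron is not flat. Subdivide each triangle into $k^2$ triangles, rescale, and put atoms at their centres. The resulting fullerenes have the point group of the parent and satisfy (G). All but $O(\sqrt N)$ atoms have an exactly planar neighbourhood of any given radius, so the sequence is locally graphene.

The parent C₆₀ gives an $I_h$ family, and C₇₀ gives a $D_{5h}$ family. Parents without any symmetry exist, because fullerene shapes are dense in Thurston's space of shapes [15]. Large hexagonal flakes are also locally graphene. Long tubes with arbitrary caps, such as the continuation C₆₀₊₁₀ₙ of C₇₀, are locally the corresponding nanotube.

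Let $S_n^\lambda$ be the spectrum of the $n$th cage for the hamiltonian (2.3).

**Theorem 2.** *Fix $\mathbb G$ and any $t,t_s,U,V,u,T$. There are a set $\mathcal B_0\subset\mathcal B$ of full measure and finite measures $S^\lambda_{\mathbb G}$, $\lambda\in\mathcal B_0$, such that the following holds for every sequence of cages that is locally $\mathbb G$ and every real bounded continuous $\chi$.*

*(a) For $\lambda\in\mathcal B_0$,*

$$\mathbf E\,|S_n^\lambda(\chi)-S_{\mathbb G}^\lambda(\chi)|\to0 .$$

*(b) For the uncorrected hamiltonian (2.1),*

$$\mathbf E\,{\rm dist}\big(S_n^0(\chi),\,[S_-(\chi),S_+(\chi)]\big)\to0,$$

*where $S_-(\chi)$ and $S_+(\chi)$ are the lower and upper limits of $S^\lambda_{\mathbb G}(\chi)$ as $\|\lambda\|_1\to0$ in $\mathcal B_0$.*

The limits do not depend on the point group, the positions of the pentagons or the shape of the cage. A single sample of the disorder suffices. Applying (a) to flakes shows that, when $\mathbb G$ is graphene, $S^\lambda_{\mathbb G}$ is two thirds of the in-plane absorption of the sheet, averaged over in-plane directions.

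We first prove that the free energy has a common limit. We then express the spectrum through its derivatives. Let $\mathcal F$ be the minimum of ${\rm tr}\,\rho H+T\,{\rm tr}\,\rho\log\rho$ over $N$-electron states.

**Lemma 3.** *For every $\lambda\in\mathcal B$ there is a number $f(\lambda)$ such that $\mathbf E|\mathcal F/N-f(\lambda)|\to0$ along every sequence that is locally $\mathbb G$.*

*Proof.* Tile space by cubes of side $L$. Cut each cube into the 24 congruent tetrahedra spanned by its centre, a face centre and an edge of that face. Apply a uniformly random rotation and translation, and denote the average by $\mathbb T$.

The atoms in one tetrahedron form a *cell* $\Delta$. Let $\kappa_{xy}$ be the probability that $x$ and $y$ lie in different cells, so that $\kappa_{xy}\le C\min(1,|x-y|/L)$. The Graf-Schenker inequality [11,12] states that for distinct points and real charges $z_x$,

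$$\sum_{x\ne y}\kappa_{xy}\frac{z_xz_y}{|x-y|}\ge-\frac CL\sum_xz_x^2 .\tag{4.1}$$

Let $H_\Delta$ consist of the Ohno interaction $\mathcal V_\Delta$ inside $\Delta$ and the moves supported in $\Delta$. Let $\mathcal F_\Delta$ be its free energy with unrestricted charge. The support of a move $a$ is cut with probability at most $C\ell_a/L$. The cut moves therefore have mean total norm at most $CN/L$.

*Lower bound.* For $r\ge1/K$ we have $|W(r)-V/r|\le Cr^{-3}$. By (G), $\sum_{y\ne x}\kappa_{xy}|x-y|^{-3}\le C(\log L)/L$. Thus (4.1) gives

$$\mathcal V\ge\mathbb T\sum_\Delta\mathcal V_\Delta-CN(\log L)/L .$$

We insert this in the variational principle and drop the constraint on the total charge:

$$\mathbf E\mathcal F\ge\mathbb T\,\mathbf E\sum_\Delta\mathcal F_\Delta-CN(\log L)/L .\tag{4.2}$$

*Upper bound.* Fix the tiling and the disorder. Here $o(N)$ refers to $N\to\infty$ at fixed $L$. A cell that contains a $(2L+2,\frac14)$-regular atom is bipartite, so its $H_\Delta$ is particle-hole invariant. Declare all other cells *spare*, and add further cells until at least $N^{3/5}$ atoms are spare. There are $o(N)$ spare atoms. Their free energies and moves contribute $o(N)$ in the mean.

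In each remaining cell choose the charge sector $Q_\Delta$ of lowest free energy, with Gibbs state $\rho_\Delta^+$. Its free energy is at most $\mathcal F_\Delta+T\log(2|\Delta|+1)$. Its particle-hole image $\rho_\Delta^-$ has the same free energy and the opposite value of every $\langle q_x\rangle$.

Form the product of the states $\rho_\Delta^\pm$ with independent random signs. The Coulomb energy between different cells has mean zero. The total charge $Q$ has mean square at most $CL^2N$, so $|Q|\le N^{3/5}$ with probability $1-o(1)$. The total Coulomb energy is nonnegative. Hence some choice of signs satisfies both

$$|Q|\le N^{3/5},\qquad\langle\mathcal V\rangle\le(1+o(1))\sum_\Delta\langle\mathcal V_\Delta\rangle .$$

The last sum is at most $CL^2N$.

Restore neutrality by putting $|Q|$ unit charges on spare atoms, and leave the other spare atoms neutral. By (G), these charges have Coulomb energy at most $C|Q|^{3/2}\le CN^{9/10}$. Their interaction with the rest is $o(N)$, by the Schwarz inequality for the positive form $W$.

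Finally, with probability at least $1-C/\sqrt L$ a given atom is at distance at least $\sqrt L$ from the boundary of its tetrahedron. By connectedness, its cell then has at least $c\sqrt L$ atoms when $N$ is large. This gives

$$\mathbb T\sum_\Delta\log(2|\Delta|+1)\le CN(\log L)/\sqrt L .$$

Our trial state therefore yields

$$\mathbf E\mathcal F\le\mathbb T\,\mathbf E\sum_\Delta\mathcal F_\Delta+CN(\log L)/\sqrt L+o(N).\tag{4.3}$$

*The limit.* If $\Delta_x$ denotes the cell of $x$, then

$$\mathbb T\,\mathbf E\sum_\Delta\mathcal F_\Delta=\sum_x\mathbb T\,\mathbf E\,[\mathcal F_{\Delta_x}/|\Delta_x|].$$

Each summand is bounded by $C_L$, is invariant under isometries, and depends only on a neighbourhood of $x$ of radius $O(L)$. Displacing the atoms there by $\varepsilon$ changes the cell with probability at most $C_L\varepsilon$, and otherwise changes $W$ by $O(\varepsilon)$. The mean of the summands over $x$ thus tends to their common value $f_L$ in $\mathbb G$.

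By (4.2) and (4.3),

$$\limsup_n|\mathbf E\mathcal F/N-f_L|\le C(\log L)/\sqrt L .$$

So $f_L$ is Cauchy, and $\mathbf E\mathcal F/N$ converges to its limit $f$.

Resampling one $\delta t_{xy}$ changes $\mathcal F$ by at most $C(1+|\delta t_{xy}-\delta t'_{xy}|)$. The Efron-Stein inequality [16] gives ${\rm Var}\,\mathcal F\le CN$, which completes the proof. ∎

**Lemma 4.** *Given $K$, $\chi$, $\eta>0$ and $\lambda^*\in\mathcal B$, there are finitely many real numbers $c_k$ and an $\ell^1$ neighbourhood of $\lambda^*$ in $\mathcal B$ with the following property. For all $\lambda$ in the neighbourhood and all sequences with constant $K$ that are locally $\mathbb G$,*

$$\limsup_n\mathbf E\,\Big|S_n^\lambda(\chi)-\frac1N\sum_kc_k\langle\Phi_k\rangle_\lambda\Big|\le\eta .\tag{4.4}$$

*Proof.* Since $S$ is even, we may assume that $\chi$ is even. It can be approximated uniformly on $[-\Omega,\Omega]$ by cosine polynomials bounded by $\|\chi\|_\infty+1$. By the mass and tail bounds of Theorem 1, it suffices to treat $\chi(\omega)=\cos s\omega$.

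Choose $R$ so that the error in (3.3) is below $\eta/3$, and so that $R_0$, $R$ and $R^2$ are not interatomic distances of $\mathbb G$. Let $Y_o$ be the operator (3.2) built in $\mathbb G$.

The quantities $\mathbf E\|Y_x\|$ are uniformly bounded, so irregular atoms contribute $o(1)$. At a $(D,\varepsilon)$-regular atom with $D$ large, $Y_x$ differs from a copy of $Y_o$ by an amount that tends to zero with $\varepsilon$, in the norm $\mathbf E\|\cdot\|$. In the same norm, $Y_o$ is continuous in the finitely many $\lambda_k$ on which it depends.

The operator $Y_o$ is built from $\tau^o$, from a sum of terms $[\mathbf X,[O,\mathbf X]]$, and from a commutator of two partial currents. Hence it is Hermitian and conserves charge and spin. It is particle-hole invariant, because $\mathbf X$ and both currents change sign under that transformation. Since the Gibbs state is real, we may replace $Y_o$ by its real part. It is then symmetric in the sense of §2. It is also invariant under the automorphisms of $\mathbb G$ that fix $o$, acting on both atoms and disorder.

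Let $P(m)$ contain the atoms and bonds on which $Y_o$ depends. For large $n'$, every chart of order $n'$ of $\mathbb G$ at $o$ agrees on $P(m)$ with an automorphism of $\mathbb G$. Otherwise a diagonal subsequence of exceptional charts would converge to an automorphism, which is a contradiction. At sufficiently regular atoms, averaging over charts of order $n'$ therefore reproduces the copy of $Y_o$.

Now approximate $Y_o$, taken at $\lambda^*$, within $\eta/3$ by a finite sum $\sum c_kO_k$ with $n_k=n'$. Averaging over charts does not increase the norm $\mathbf E\|\cdot\|$. Choose the neighbourhood of $\lambda^*$ so that $Y_o$ varies by less than $\eta/3$ on it. This proves (4.4). ∎

*Proof of Theorem 2.* The free energy is concave in $\lambda$, and $\|\Phi_k\|\le N$. Hence $f$ is concave and is Lipschitz in the $\ell^1$ norm.

Let $\mathcal B_0$ be the set of $\lambda$ for which every $|\lambda_k|<\epsilon_k$ and every partial derivative $\partial_kf$ exists. A concave function of one variable is differentiable outside a countable set. By Fubini's theorem, $\mathcal B_0$ has full measure. Since $\sum\epsilon_k<\infty$, it is also $\ell^1$-dense in $\mathcal B$.

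(a) Let $e_k$ be the $k$th coordinate vector. For small $h>0$, the variational principle gives

$$\frac{\mathcal F(\lambda+he_k)-\mathcal F(\lambda)}h\le\langle\Phi_k\rangle_\lambda\le\frac{\mathcal F(\lambda)-\mathcal F(\lambda-he_k)}h .$$

For $\lambda\in\mathcal B_0$, Lemma 3 then implies $\mathbf E|\langle\Phi_k\rangle_\lambda/N-\partial_kf(\lambda)|\to0$.

By Lemma 4, $S_n^\lambda(\chi)$ is asymptotically within $\eta$, in the mean, of the number $\sum c_k\partial_kf(\lambda)$. Any two sequences have a common $K$, so the same number serves for both. Letting $\eta\to0$ shows that $S_n^\lambda(\chi)$ converges in the mean to a constant that is independent of the sequence. The measures $\mathbf ES_n^\lambda$ are bounded and tight by Theorem 1, so these constants define a finite measure $S^\lambda_{\mathbb G}$.

(b) Apply Lemma 4 at $\lambda^*=0$, and put $g_n(\lambda)=N^{-1}\sum c_k\langle\Phi_k\rangle_\lambda$. Using each of the Gibbs states at $0$ and at $\lambda$ as a trial state for the other gives

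$$\sum_k\lambda_k\big(\langle\Phi_k\rangle_\lambda-\langle\Phi_k\rangle_0\big)\le0 .$$

For small $h>0$, choose $\lambda\in\mathcal B_0$ with $\|\lambda-hc\|_1\le h^2$. The last inequality yields $g_n(0)\ge g_n(\lambda)-2h$. By (4.4) and part (a),

$$\limsup_n\mathbf E\,\big(S^\lambda_{\mathbb G}(\chi)-S_n^0(\chi)\big)_+\le2\eta+2h .$$

Letting $h\to0$ and then $\eta\to0$ gives the bound by $S_-(\chi)$. Replacing $c$ by $-c$ gives the bound by $S_+(\chi)$. ∎

For the total oscillator strength no correction is needed.

**Corollary.** *Let $\mathbb G$ be graphene and $\lambda=0$. Fix $U,V,u,T$ and the ratio $t_s/t$. For all $t>0$ outside a countable set, $S_n^0(\mathbb R)$ converges in the mean to $-\frac t3\,\partial_tf$ along every sequence that is locally graphene.*

*Proof.* The hopping term is linear in $t$, so $f$ is concave in $t$. Where $f$ is differentiable, the argument for (a) shows that the hopping energy per atom converges to $t\,\partial_tf$. In (2.7), $\mathbf d_a=0$ for on-site moves, while $|\mathbf d_a|$ is the bond length for hopping moves. All but $o(N)$ bond lengths tend to 1. ∎

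## 5. Summary

We have considered the exact orientation averaged absorption of the model of [1], with its full Coulomb tail and bond disorder. For every cage the spectrum is an average of local expectation values, up to an error that does not grow with the size. For almost every small short range correction, all giant fullerenes that are locally graphene have the same limiting spectrum per atom. Long capped tubes likewise have a limit that depends on the tube and not on the caps. Under these conditions, the identification of isomers proposed in [2] requires a resolution or a relative accuracy that improves without bound as the cages grow.

The results are asymptotic and concern fixed resolution. They give no numerical spectra for C₇₀ or C₇₆, and they do not control individual lines or the optical gap. For the uncorrected hamiltonian, we have proved that all limiting spectra lie between the bounds $S_-$ and $S_+$, which are common to all isomers. We have not proved that these bounds coincide at a prescribed parameter set such as that of [1]. A persistent difference between isomers there would require the spectrum of graphene itself to jump under an arbitrarily small change of the hamiltonian.

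## References

[1] Harigaya, K. and Abe, S., arXiv:cond-mat/9401015, 1994.

[2] Harigaya, K., arXiv:cond-mat/9404048, 1994.

[3] Harigaya, K. and Abe, S., arXiv:cond-mat/9601010, 1996.

[4] Yang, L., Deslippe, J., Park, C.-H., Cohen, M.L., and Louie, S.G., Phys. Rev. Lett., 2009, **103**, 186802.

[5] Mansilla Wettstein, C., et al., arXiv:1512.00489, 2015.

[6] Klein, A. and Müller, P., arXiv:0709.3498, 2007.

[7] Bru, J.-B. and de Siqueira Pedra, W., arXiv:1702.08881 and arXiv:1703.02276, 2017.

[8] Giuliani, A., Mastropietro, V., and Porta, M., Commun. Math. Phys., 2012, **311**, 317.

[9] Lieb, E.H. and Robinson, D.W., Commun. Math. Phys., 1972, **28**, 251.

[10] Nachtergaele, B., Ogata, Y., and Sims, R., J. Stat. Phys., 2006, **124**, 1.

[11] Graf, G.M. and Schenker, D., Commun. Math. Phys., 1995, **174**, 215.

[12] Hainzl, C., Lewin, M., and Solovej, J.P., Adv. Math., 2009, **221**, 488.

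[13] Griffiths, R.B., Phys. Rev., 1968, **176**, 655.

[14] Israel, R.B., *Convexity in the Theory of Lattice Gases*, Princeton University Press, 1979.

[15] Thurston, W.P., Geom. Topol. Monogr., 1998, **1**, 511.

[16] Efron, B. and Stein, C., Ann. Statist., 1981, **9**, 586.
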